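\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1 , #2 \right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\stepp}{\noindent{\bf $\bullet$}\quad}

\begin{document}

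\title[A Lyapunov functional for a Schr\"odinger system]{A Lyapunov functional
for a system of Schr\"odinger equations in a wave guide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ayechi, Boukhris and Royer on the
exponential decay for two Schr\"odinger equations in a wave guide, coupled and
damped at the boundary. The spectral analysis is replaced by two identities,
obtained by integration by parts, which yield a strict Lyapunov functional in
$L^2$. The constants are explicit, and the argument also applies to variable
coefficients and to larger systems.
\end{abstract}

\maketitle

\section{Introduction}

We work in the wave guide $\Omega = \R^{d-1} \times ]0,\ell[$, where $d \geq 2$
and $\ell > 0$. The longitudinal variable is $x \in \R^{d-1}$ and the transverse
variable is $y \in ]0,\ell[$. The two sides of the boundary are
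$\Gamma = \{y=0\}$ and $\Gamma_\ell = \{y = \ell\}$, and $\partial_\nu$ is the
outward normal derivative. For $a > 0$ and $b \in \R \setminus \{0\}$ we study
the problem
\begin{equation} \label{system}
\begin{cases}
i \partial_t u + \Delta u = 0, \quad i \partial_t v + \Delta v = 0
  & \text{on } \R_+ \times \Omega,\\
\partial_\nu u = iau + ibv, \quad \partial_\nu v = -ibu
  & \text{on } \R_+ \times \Gamma,\\
\partial_\nu u = \partial_\nu v = 0
  & \text{on } \R_+ \times \Gamma_\ell,
\end{cases}
\end{equation}
with initial condition $(u,v)|_{t=0} = (u_0,v_0)$ in $\HH = L^2(\Omega;\C^2)$.

Norms and inner products without subscript are those of $L^2$ on $\Omega$. The
subscript $\Gamma$ means that we take the traces on $\Gamma$ and use $L^2$ on
$\Gamma$. Inner products are linear in the first argument. A regular solution
$U = (u,v)$ of \eqref{system} satisfies
\begin{equation} \label{eq:energy}
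\frac d {dt} \nr{U}^2 = -2a \nr{u}_\Gamma^2
\end{equation}
(see Section \ref{sec-general}). The right-hand side does not involve $v$, and it
does not involve the values of $u$ inside $\Omega$. These are the two obstacles to
a decay estimate.\\

For damped waves, uniform decay is classically obtained when every ray meets the
damping region \cite{RT74,BLR92}. Here the rays parallel to $\Gamma$ never do.
Royer \cite{Roy15} showed that a single Schr\"odinger equation damped at the
boundary of $\Omega$ decays exponentially all the same. Ayechi, Boukhris and
Royer \cite{ABR21} then obtained this conclusion for the system \eqref{system}.
Their proof, which is the only one we know of, localizes the eigenvalues of the
transverse operator, determines the multiplicities of the large ones, and
constructs a Riesz basis of generalized eigenfunctions. This leads to a resolvent
estimate on $\Omega$, to which the Gearhart--Pr\"uss Theorem is applied.

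Another classical approach to boundary stabilization is to perturb the energy by
means of a multiplier. For the Schr\"odinger equation on a bounded domain this
was done by Machtyngier and Zuazua \cite{MZ94}, and it gives decay in $H^1$.
Estimates in $L^2$ were obtained by Lasiecka, Triggiani and Zhang
\cite{LTZ04} (see also \cite{LT06}), who lower the regularity with
pseudo-differential operators. For the damped wave equation on an interval, Coron
\cite{Cor26} has recently built a strict Lyapunov functional from the energy, a
multiplier term, and the energy of an auxiliary solution.\\

Our purpose is to prove the main result of \cite{ABR21} (Theorem 1.1 there) by a
direct computation of this second kind. We obtain it with explicit constants.

\begin{theorem} \label{th-decay}
Let $a > 0$ and $b \in \R \setminus \{0\}$, and set
\[
\kappa = 1 + \ell (a + \abs b), \qquad
\gamma = \frac{a b^2}{2 \ell \kappa^2 (a^2 + 4b^2)}, \qquad
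C = 4 + \frac{2a}{\abs b}.
\]
For every $(u_0,v_0) \in \HH$ the corresponding solution of \eqref{system}
satisfies
\[
\forall t \geq 0, \quad
\nr{u(t)} + \nr{v(t)} \leq C e^{-\gamma t} \big( \nr{u_0} + \nr{v_0} \big).
\]
\end{theorem}

We use one identity for each of the two obstacles. First, if $(u,v)$ is a
solution then so is $\big(v, -u - \frac ab v\big)$, and the energy of this second
solution dissipates the trace of $v$. Secondly, we apply the usual multiplier
$(\ell - y)\partial_y$ to the primitive $\int_y^\ell U$ instead of $U$. This
produces the $L^2$ norm of $U$, up to terms on $\Gamma$ which the dissipation
absorbs.

The perturbed energy and the multiplier are those of the method of \cite{MZ94}.
The primitive plays in an elementary way the role of the shift of regularity of
\cite{LTZ04}. The first identity amounts to solving the classical Lyapunov
equation for the boundary matrix, and an auxiliary solution (a different one)
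already appears in \cite{Cor26}.

The proof needs no separation of variables, no eigenvalue, no resolvent estimate
and no compactness argument. Nothing from \cite{Roy15,ABR21} is used in it. On
the other hand, it does not give the finer spectral results of \cite{ABR21}, such
as the Riesz basis property or the Weyl Law.

\subsection*{Organization of the paper}
Section \ref{sec-general} recalls why the problem is well posed. The whole proof
of the decay is in Section \ref{sec-decay}. Section \ref{sec-more}, which is not
needed for Theorem \ref{th-decay}, comments on the rate and treats more general
boundary conditions.

\section{General properties of the coupled Schr\"odinger operator}
\label{sec-general}

This section is standard, and is included to make the paper self-contained
(compare \cite[Section 2]{ABR21}). We set
\[
M = \begin{pmatrix} a & b \\ -b & 0 \end{pmatrix}.
\]
Its operator norm satisfies $\abs M \leq a + \abs b$. Let $\Pc$ be the operator
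$-\Delta$ on $\HH$, with the dense domain
\[
\Dom(\Pc) = \big\{ U \in H^2(\Omega;\C^2) \,:\,
\partial_\nu U = iMU \text{ on } \Gamma, \
\partial_\nu U = 0 \text{ on } \Gamma_\ell \big\}.
\]
Then \eqref{system} reads $\partial_t U = -i\Pc U$. By the Green formula, for
$U = (u,v) \in \Dom(\Pc)$ we have
\begin{equation} \label{eq:green}
\Re \innp{-i\Pc U}{U} = - \Re \innp{MU}{U}_\Gamma = -a \nr{u}_\Gamma^2.
\end{equation}

\begin{proposition} \label{prop:semigroup}
The operator $-i\Pc$ generates a strongly continuous semigroup of contractions
on $\HH$.
\end{proposition}

\begin{proof}
For $U \in H^1(\Omega;\C^2)$, integrating
$\partial_y \big((\ell-y) \abs U^2\big)$ over $\Omega$ gives
$\nr U_\Gamma^2 \leq \ell^{-1} \nr U^2 + 2 \nr U \nr{\partial_y U}$. Hence, for
$\lambda > 0$ large enough, the continuous form
\[
q(U,V) = \innp{\nabla U}{\nabla V} - i \innp{MU}{V}_\Gamma
+ (\lambda - i) \innp UV
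\]
on $H^1(\Omega;\C^2)$ satisfies $\Re q(U,U) \geq \frac 12 \nr U_{H^1}^2$. Given
$F \in \HH$, the Lax--Milgram Theorem provides $U$ such that
$q(U,V) = \innp FV$ for all $V$.

Let $D_h$ be the difference quotient with step $h$ in a direction $x_j$. Since
$q$ is invariant under translations in $x$, we have
\begin{equation} \label{eq:quotient}
\tfrac 12 \nr{D_h U}_{H^1}^2 \leq \abs{q(D_h U, D_h U)}
= \abs{q(U, D_{-h} D_h U)} \leq \nr F \nr{D_h U}_{H^1},
\end{equation}
so $\partial_{x_j} U \in H^1$. The equation $(-\Delta + \lambda - i) U = F$,
which holds in the sense of distributions, then gives $\partial_y^2 U \in L^2$.
Thus $U \in H^2$, and the Green formula shows that $U \in \Dom(\Pc)$.

Therefore the densely defined operator $A = -i(\Pc + \lambda)$ is such that
$\Id - A = i(\Pc + \lambda - i)$ is onto, and $\Re \innp{AU}U \leq 0$ on its
domain by \eqref{eq:green}. By the Lumer--Phillips Theorem
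\cite[Theorem II.3.15]{EN00}, $A$ generates a strongly continuous semigroup of
contractions. So does $-i\Pc = A + i\lambda$.
\end{proof}

The solution of \eqref{system} with initial condition $U_0 \in \HH$ is
$U(t) = e^{-it\Pc} U_0$. We call it \emph{regular} if $U_0 \in \Dom(\Pc)$. In
this case $U \in C^1(\R_+;\HH)$, $U(t) \in \Dom(\Pc)$ for all $t \geq 0$, and
\eqref{eq:energy} follows from \eqref{eq:green}.

\section{Energy decay} \label{sec-decay}

In this section $U = (u,v)$ is a regular solution of \eqref{system}. We begin
with a modified energy whose derivative sees both components.

\begin{lemma} \label{lem:G}
The function $G = \nr U^2 + \nr v^2 + \nr{u + \frac ab v}^2$ satisfies
\[
\nr U^2 \leq G \leq \Big( 3 + \frac{a^2}{b^2} \Big) \nr U^2
\qquad \text{and} \qquad
\frac {dG}{dt} = -2a \nr U_\Gamma^2.
\]
\end{lemma}

\begin{proof}
The bounds follow from the Cauchy--Schwarz inequality. Let $w = -u - \frac ab v$.
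On $\Gamma$ we have
\[
\partial_\nu v = -ibu = iav + ibw, \qquad
\partial_\nu w = -(iau + ibv) + iau = -ibv,
\]
so $(v,w)$ is also a regular solution of \eqref{system}. It remains to add the
identities \eqref{eq:energy} for $(u,v)$ and for $(v,w)$.
\end{proof}

Next we pass from the boundary to the interior. We set $\rho(y) = \ell - y$,
\[
W(t;x,y) = \int_y^\ell U(t;x,s) \, ds
\qquad \text{and} \qquad
J = \Im \innp{\rho U}{W}.
\]

\begin{lemma} \label{lem:J}
We have
\[
\abs J \leq \ell^2 \nr U^2
\qquad \text{and} \qquad
\frac{dJ}{dt} \geq \nr U^2 - 2 \ell \kappa^2 \nr U_\Gamma^2.
\]
\end{lemma}

\begin{proof}
\stepp The Cauchy--Schwarz inequality in $y$ gives $\nr W \leq \ell \nr U$ and
$\nr W_\Gamma \leq \sqrt \ell \nr U$. The bound on $J$ follows, and $J$ is of
class $C^1$.

\stepp We denote $\partial_y$ by a prime. Since $\partial_t U = i\Delta_x U + iU''$
and $U' = 0$ on $\Gamma_\ell$, we have $\partial_t W = i \Delta_x W - iU'$.
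Moreover $\innp{\rho \Delta_x U}{W} = \innp{\rho U}{\Delta_x W}$, so the terms
with $\Delta_x$ cancel in the derivative of $J$, and
\[
\frac{dJ}{dt} = \Re \int_\Omega
\rho \, \big( U'' \cdot \overline W + U \cdot \overline{U'} \big).
\]
From $W' = -U$ and $(\rho U' + U)' = \rho U''$ we get
\[
\rho \Re \big( U'' \cdot \overline W + U \cdot \overline{U'} \big)
= 2 \abs U^2
+ \Big( \rho \abs U^2 + \Re \big( (\rho U' + U) \cdot \overline W \big) \Big)'.
\]
We integrate over $\Omega$, which is allowed since $U \in H^2$. On $\Gamma_\ell$
both $\rho$ and $W$ vanish. On $\Gamma$ we have $\rho = \ell$ and $U' = -iMU$.
Hence
\begin{equation} \label{eq:J}
\frac{dJ}{dt} = 2 \nr U^2 - \ell \nr U_\Gamma^2
- \Re \innp{(\Id - i\ell M) U}{W}_\Gamma.
\end{equation}

\stepp The last term of \eqref{eq:J} is bounded in absolute value by
\[
\kappa \sqrt \ell \nr U_\Gamma \nr U
\leq \nr U^2 + \frac{\ell \kappa^2}4 \nr U_\Gamma^2.
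\]
Since $\kappa \geq 1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-decay}]
By density of $\Dom(\Pc)$ and Proposition \ref{prop:semigroup}, it is enough to
consider regular solutions. Let
\[
L = G - \e J, \quad \text{where} \quad \e = \frac a {\ell \kappa^2}.
\]
We have $\e \ell^2 \leq a\ell / (1 + a\ell)^2 \leq \frac 14$, so Lemmas
\ref{lem:G} and \ref{lem:J} give
\[
\frac 34 \nr U^2 \leq L \leq \Big( 4 + \frac{a^2}{b^2} \Big) \nr U^2
\qquad \text{and} \qquad
\frac{dL}{dt} \leq - \e \nr U^2 \leq -2\gamma L.
\]
Thus $L(t) \leq e^{-2\gamma t} L(0)$, and
\begin{equation} \label{eq:final}
\big( \nr{u(t)} + \nr{v(t)} \big)^2 \leq 2 \nr{U(t)}^2
\leq \frac 83 \Big( 4 + \frac{a^2}{b^2} \Big) e^{-2\gamma t} \nr{U_0}^2
\leq C^2 e^{-2\gamma t} \nr{U_0}^2.
\end{equation}
We conclude with $\nr{U_0} \leq \nr{u_0} + \nr{v_0}$.
\end{proof}

\section{More about the rate and the boundary conditions} \label{sec-more}

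The spectral gap, from which the decay is deduced in \cite{ABR21}, is now a
consequence of it. Indeed, by \eqref{eq:final} and the formula
$(\Pc - z)^{-1} = i \int_0^\infty e^{itz} e^{-it\Pc} \, dt$, every $z$ with
$\Im z > -\gamma$ is in the resolvent set of $\Pc$, and
$\nr{(\Pc - z)^{-1}}_{\mathcal L(\HH)} \leq C / (\gamma + \Im z)$.

We can also compare $\gamma$ with the best possible rate. Let $m$ be the smallest
real part of an eigenvalue of $M$. By \cite[Proposition 3.4 and Section 5]{ABR21},
the spectrum of $\Pc$ contains a sequence whose imaginary parts go to $-2m/\ell$,
so no decay rate can exceed $2m/\ell$. Since
\[
m \leq \min \Big( \frac a2, \frac{2b^2}a \Big) \leq \frac{4ab^2}{a^2 + 4b^2},
\]
the best rate lies between $\gamma$ and $16 \kappa^2 \gamma$. In particular
$\gamma$ has the right order of magnitude as long as $\ell(a + \abs b)$ remains
bounded.\\

Finally, the proof of Lemma \ref{lem:J} uses nothing about $M$ except a bound on
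its norm. This gives the following extension.

\begin{proposition} \label{prop:general}
Let $N \geq 1$ and $M \in W^{1,\infty}(\R^{d-1};\C^{N \times N})$, and define
$\Pc$ on $L^2(\Omega;\C^N)$ as in Section \ref{sec-general}. Assume that there
exist $c > 0$ and a constant positive definite Hermitian matrix $H$ such that
\begin{equation} \label{hyp:H}
\forall x \in \R^{d-1}, \quad H M(x) + M(x)^* H \geq c \, \Id.
\end{equation}
Then $-i\Pc$ generates a strongly continuous semigroup whose norm decays
exponentially.
\end{proposition}

\begin{proof}
The change of unknown $U \mapsto H^{1/2} U$ replaces $M$ by
$H^{1/2} M H^{-1/2}$. Changing $c$ if necessary, we can therefore assume that
$H = \Id$. Then the first equality of \eqref{eq:green} gives
$2 \Re \innp{-i\Pc U}U \leq -c \nr U_\Gamma^2$.

The proof of Proposition \ref{prop:semigroup} still applies. The only difference
is an additional term in \eqref{eq:quotient}, which is bounded by
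$\nr{\partial_{x_j} M}_{L^\infty} \nr U_\Gamma \nr{D_h U}_\Gamma$, hence by a
constant times $\nr{D_h U}_{H^1}$.

Lemma \ref{lem:J} holds with $\kappa = 1 + \ell \nr M_{L^\infty}$. For
$\e = \min \big( \frac c {2\ell\kappa^2}, \frac 1 {2\ell^2} \big)$ and a regular
solution $U$, the function $L = \nr U^2 - \e J$ thus satisfies
$\frac 12 \nr U^2 \leq L \leq \frac 32 \nr U^2$ and
$\frac{dL}{dt} \leq -\e \nr U^2$. We conclude as above.
\end{proof}

Assumption \eqref{hyp:H} holds in the following two cases.

\begin{enumerate}[\rm(i)]
\item The matrix $M$ is constant and its eigenvalues have positive real parts.
Then Lyapunov's matrix $H = \int_0^\infty e^{-sM^*} e^{-sM} \, ds$ satisfies
$HM + M^*H = \Id$.

\item The system is \eqref{system}, where $a$ and $b$ are now real functions in
$W^{1,\infty}(\R^{d-1})$ with $\inf a > 0$ and $\inf b > 0$. For
\[
H = \begin{pmatrix} 1 & \delta \\ \delta & 1 \end{pmatrix}
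\quad \text{we have} \quad
HM + M^* H =
\begin{pmatrix} 2(a - \delta b) & \delta a \\ \delta a & 2 \delta b \end{pmatrix}.
\]
For $\delta > 0$ small enough, the latter matrix has a positive and bounded trace,
and its determinant is bounded below by a positive constant. For a single
equation, a variable absorption index was already allowed in \cite{Roy15}.
\end{enumerate}

\end{document}
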